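\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
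\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\kos}{/\!\!/}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title{Comparing the Hodge and adic filtrations in non-archimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformation to the normal cone puts a Hodge filtration on the formal completion of a closed immersion of $k$-affinoid spaces. Ant\'onio identified it with the $I$-adic filtration for local complete intersections. We compare the two filtrations without this hypothesis. For every closed immersion in characteristic zero, the natural morphism between them has an inverse after a reindexing $n\mapsto cn$, where $c$ depends neither on $n$ nor on the homotopical degree. This linear bound is optimal: already for closed subspaces of polydiscs, the necessary slope $c$ can be arbitrarily large. We also determine exactly when the two filtrations are equal.
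\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be a non-archimedean field of characteristic zero. Let $f\colon X\to Y$ be a closed immersion of $k$-affinoid spaces, corresponding to $B\to A=B/I$. In \cite{An}, Ant\'onio constructs the non-archimedean deformation to the normal cone of $f$, and deduces from it a \emph{Hodge filtration} on
\[
\Gamma(Y^\wedge_X,\cO_{Y^\wedge_X})\simeq B^\wedge_I .
\]
It is the completion of a filtration $F^\bullet$ of $B$, which comes from derived de Rham cohomology as in the work of Bhatt \cite{Bh}. One has
\[
\gr^n F\simeq \Sym^n_A(\bbL_{A/B}[-1]),
\]
and there is a natural morphism $\rho\colon F^\bullet\to I^\bullet$. The last assertion of the main theorem of \cite{An} (Theorem 1.2 (3) there) says that $\rho$ is an equivalence if $f$ is a local complete intersection.

For general $f$, the complexes $F^n$ have homotopy in infinitely many degrees, whereas $I^n$ is discrete. The two completions still agree \cite{Bh}, and so do the two systems of infinitesimal neighbourhoods when tested on truncated algebras \cite[Theorem A.0.1]{HL}. These statements concern finitely many homotopical degrees at a time. They do not say whether there is a single index $N=N(n)$ for which $F^N\to F^n$ factors through $I^N$, nor how large it has to be.

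\subsection{Main results}
We show that $N(n)$ always exists, and that its order of growth in general is exactly linear.

\begin{thm}\label{thm1}
Let $f\colon X\to Y$ be any closed immersion of $k$-affinoid spaces. There exist an integer $c\ge1$ and morphisms $v_n\colon I^{cn}\to F^n$ in $\Mod_B$, for all $n\ge 1$, such that the composites
\[
F^{cn}\xrightarrow{\ \rho\ }I^{cn}\xrightarrow{\ v_n\ }F^n
\qquad\text{and}\qquad
I^{cn}\xrightarrow{\ v_n\ }F^n\xrightarrow{\ \rho\ }I^n
\]
are homotopic to the transition morphisms. In particular, $\{B/F^n\}\to\{B/I^n\}$ is an equivalence in $\mathrm{Pro}(\Mod_B)$.
\end{thm}

We prove the corresponding statement for bounded derived affinoid spaces (Corollary \ref{cor:derived}) and for quasi-compact separated analytic spaces (Corollary \ref{cor:global}). For an arbitrary morphism of affinoid spaces, it compares the Hodge filtration on analytic derived de Rham cohomology with the infinitesimal filtration (Corollary \ref{cor:general}).

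The Artin--Rees lemma suggests that $cn$ might be replaced by $n+c$. This is false, and in fact Theorem \ref{thm1} is optimal.

\begin{thm}\label{thm2}
For every integer $\lambda\ge 1$ there is a closed subspace $X$ of a polydisc $Y$, defined by polynomials with rational coefficients, with the following property. For every $n\ge2$, the transition morphism $F^{\lambda n}\to F^n$ does not factor through any bounded object of $\Mod_B$.
\end{thm}

For this immersion the least possible index satisfies $\lambda n<N(n)\le cn$ for all $n\ge2$. So there is no general bound of the form $n+o(n)$, and there is no universal slope.

Finally, we find the precise range in which the conclusion of \cite[Theorem 1.2 (3)]{An} holds with no reindexing.

\begin{thm}\label{thm3}
Let $f\colon X\to Y$ be a closed immersion of $k$-affinoid spaces. The following assertions are equivalent:
\begin{enumerate}
\item $\rho\colon F^n\to I^n$ is an equivalence for all $n$;
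\item $\Sym_A(\bbL_{A/B}[-1])$ is discrete;
\item for every prime $\fp$ of $A$, with residue field $k(\fp)$, one has
\[
\pi_j(\bbL_{A/B}\otimes_A k(\fp))=0\quad\text{for }j\ge3,
\qquad
\dim_{k(\fp)}\pi_2(\bbL_{A/B}\otimes_A k(\fp))\le\depth A_\fp .
\]
\end{enumerate}
If $Y$ is smooth, they hold if and only if $f$ is a local complete intersection.
\end{thm}

For singular $Y$ this class is strictly larger than that of local complete intersections (Example \ref{eg:cone}).

Let us indicate the proofs. Theorem \ref{thm1} can be checked after base change to integral domains in which $I$ becomes principal. There we replace the algebras involved by bounded augmented algebras, whose Hodge filtration is controlled by an Euler homotopy. For Theorem \ref{thm2} we start from an associative algebra on whose cyclic homology Connes' operator $S$ is not nilpotent. We transport this property to a bounded commutative algebra by means of Chern--Simons forms. Repeated use of the deformation to the normal cone then makes the example classical.

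\subsection{Relation with other works and future questions}
Besides \cite{An,Bh,HL}, the closest result is due to Guo \cite[\S1.2]{Gu}. He compares analytic derived de Rham cohomology with infinitesimal cohomology over $p$-adic fields. His comparison is an isomorphism of underlying complexes, and a filtered isomorphism for local complete intersections. The filtration $F^\bullet$ has since been constructed in much greater generality as a derived Rees algebra \cite{HKR,GH}. Gardner and Hekking \cite{GH} identify the colimit of the infinitesimal neighbourhoods with the formal completion for derived ideals that are locally finitely generated in their sense. That statement is not quantitative. We know of no earlier bound for $N(n)$ valid for all closed immersions. He and Wang \cite{HW} study the related question of degeneration of the derived Hodge-to-de Rham spectral sequence, for curves.

Several of our tools are classical. The Euler homotopy is the one which shows that $S$ vanishes in positive weights \cite{Go}; it also appears in \cite{HW}. The double filtration in Lemma \ref{lem:trans} is that of Katz and Oda; see \cite{GL} for the derived setting. The use of Euler classes of groups to make $S$ non-nilpotent goes back to Burghelea \cite{Bu}, and Thompson's group is used for this purpose in \cite{EM}. The passage to commutative algebras relies on the invariant theory behind the Loday--Quillen--Tsygan theorem \cite{Pr,Go2,Lo}, on Chern--Simons forms as in \cite{Qu}, and on a contraction of the bar complex familiar from excision \cite{Wo}. The depth condition in Theorem \ref{thm3} is a form of Avramov's criterion for a symmetric algebra to be a complete intersection \cite{Av1}.

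We leave two questions open. Our inverses $v_n$ are morphisms of modules, and we do not show that they can be chosen multiplicatively. We also do not know whether Theorem \ref{thm1} has an analogue in positive characteristic, where the Euler homotopy is unavailable.

\subsection{Organization of the paper}
In \S2 we recall the Hodge filtration, introduce linear equivalences of towers and treat augmented algebras. Theorems \ref{thm1} and \ref{thm3} are proved in \S3. Theorem \ref{thm2} is proved in \S4, which depends only on \S2.1.

\subsection{Notations and conventions}
All algebras are over $\bbQ$ and gradings are homological. A \emph{derived ring} is a connective commutative dg algebra, and $\Mod_B$ is the stable $\infty$-category of $B$-modules. Tensor products and symmetric powers are derived. An object is \emph{bounded} if it has finitely many non-zero homotopy groups. We write $B\kos(x_1,\dots,x_r)$ for a Koszul complex. Analytic spaces are ordinary ones unless we call them derived.

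\section{The Hodge filtration and linear equivalences}

\subsection{Preliminaries}

\begin{construction}\label{con:F}
Let $B\to A$ be a morphism of derived rings which is surjective on $\pi_0$. Choose a semifree resolution $(B[y],\partial)\to A$, where $y$ is a family of generators of degrees $\ge1$. Put
\[
\dR_{A/B}\coloneqq B[y,dy],\qquad |dy|=|y|-1,\qquad D=\partial+d .
\]
Let $F^n_{A/B}$ be the $n$-th power of the ideal $(dy)$, with $F^n=F^0$ for $n\le0$. We shall use the following standard properties.
\begin{enumerate}
\item The algebra $\dR_{A/B}$ is free over $B$ on the elements $y$ and $Dy$. Hence $B\simeq F^0_{A/B}$.
\item One has $\gr^nF_{A/B}\simeq\Sym^n_A(\bbL_{A/B}[-1])$.
\item The tower $F^\bullet_{A/B}$ is independent of the resolution, is functorial in the arrow $B\to A$, and commutes with base change in $B$.
\item If $B$ is discrete and $A=B/I$, with $I$ generated by a regular sequence, then $F^\bullet_{A/B}\simeq I^\bullet$.
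\end{enumerate}
\end{construction}

\begin{construction}\label{con:rho}
Suppose that $A=B/I$ for a dg ideal $I$. Lift the image in $A$ of each generator $y$ to $\tilde y\in B$. Define a morphism of dg $B$-algebras $\rho\colon\dR_{A/B}\to B$ by $\rho(y)=\tilde y$ and $\rho(Dy)=\partial\tilde y$. Then $\rho(dy)=\partial\tilde y-\rho(\partial y)$ lies in $I$. We obtain a morphism of towers
\[
\rho\colon F^\bullet_{A/B}\to I^\bullet .
\]
If $B$ is discrete, $\rho$ is canonical: $F^n_{A/B}$ is connective, and $I^n$ is the image of $\pi_0F^n_{A/B}\to B$.
\end{construction}

\begin{rem}
For a closed immersion of derived affinoid spaces, the quotients of the Hodge filtration of \cite{An} are the $B/F^n_{A/B}$; see \cite[\S3.1 and \S3.4]{An}. The cofiber of $F^n\to I^n$ is the fiber of $B/F^n\to B/I^n$. It is therefore unchanged by completion, and we work with the uncompleted filtration throughout.
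\end{rem}

\subsection{Linearly null towers}

\begin{defin}
A tower $M^\bullet$ in a stable $\infty$-category \emph{has exponent $e$} if all its transition morphisms $M^{n+e}\to M^n$ are null-homotopic. It is \emph{linearly null} if there is $c\ge1$ such that $M^{cn}\to M^n$ is null-homotopic for all $n\ge1$. A morphism of towers is a \emph{linear equivalence} if its cofiber is linearly null.
\end{defin}

These notions are preserved by exact functors. A tower which has an exponent is linearly null.

\begin{lem}\label{lem:formal}
The following assertions hold:
\begin{enumerate}
\item An extension of towers of exponents $e$ and $e'$ has exponent $e+e'$. Linearly null towers are stable under extensions, shifts and retracts. Linear equivalences satisfy two-out-of-three.
\item Let $u\colon M^\bullet\to M'^\bullet$ be a linear equivalence. There are $c$ and morphisms $v_n\colon M'^{cn}\to M^n$ such that $uv_n$ and $v_nu$ are homotopic to the transition morphisms.
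\end{enumerate}
\end{lem}

\begin{proof}
Let $M_1\to M\to M_2$ be a cofiber sequence of towers. If $M_2^p\to M_2^q$ is null, then $M^p\to M^q$ lifts to $M_1^q$. If moreover $M_1^q\to M_1^r$ is null, then so is $M^p\to M^r$. This gives (1).

For (2), let $C$ be the cofiber of $u$, linearly null with constant $c_0$, and put $c=c_0^2$. The transition $M'^{cn}\to M'^{c_0n}$ lifts to $w\colon M'^{cn}\to M^{c_0n}$. The difference between $wu$ and the transition morphism is killed by $u$. It thus factors through $C^{c_0n}[-1]$, and becomes null in $M^n$. Take for $v_n$ the composite of $w$ with $M^{c_0n}\to M^n$.
\end{proof}

\subsection{Augmented algebras}

\begin{lem}\label{lem:euler}
Let $R\to E$ be surjective on $\pi_0$ and let $V$ be a $1$-connective $R$-module. Then $F^\bullet_{E\otimes_R\Sym_R(V)/R}$ is the direct sum of $F^\bullet_{E/R}$ and a tower of exponent $1$.
\end{lem}

\begin{proof}
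Take $V$ semifree. The de Rham algebra is $\dR_{E/R}\otimes_R\Sym_R(V\oplus dV)$. It is graded by the polynomial weight $w$ in $V\oplus dV$, and its part of weight zero is $\dR_{E/R}$. Let $\iota$ be the $\dR_{E/R}$-linear derivation with $\iota(dv)=v$ and $\iota(v)=0$. Then $D\iota+\iota D=w$ and $\iota(F^{n+1})\subseteq F^n$. In weights $w>0$, the operator $\iota/w$ is the required null-homotopy.
\end{proof}

\begin{lem}\label{lem:susp}
Let $C$ be a derived ring which is an augmented $R$-algebra. Then $R\otimes_CR\simeq\Sym_R(V)$ as $R$-algebras, where $V=(\bbL_{C/R}\otimes_CR)[1]$.
\end{lem}

\begin{proof}
The algebra $R\otimes_CR$ is the suspension of $C$ among augmented, not necessarily connective, commutative $R$-algebras. The loop object of such an algebra $R\oplus\bar T$ has augmentation ideal $\bar T\otimes\tilde C^*(S^1;\bbQ)$. The non-unital algebra $\tilde C^*(S^1;\bbQ)$ is $\bbQ[-1]$ with zero multiplication. So the loop object is naturally the trivial square-zero extension $R\oplus\bar T[-1]$. Morphisms from $R\otimes_CR$ to $R\oplus\bar T$ are therefore the same as $R$-linear morphisms $V\to\bar T$.
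\end{proof}

\begin{lem}\label{lem:nil}
Let $C$ be an $e$-truncated derived ring. Suppose that $C\to R\coloneqq\pi_0C$ has a section. Then $(F^n_{R/C})_{n\ge0}$ has exponent $e+1$ in $\Mod_C$.
\end{lem}

\begin{proof}
We have $F^\bullet_{R/C}\otimes_CR\simeq F^\bullet_{R\otimes_CR/R}$. This tower has exponent $1$ in $\Mod_R$, by the two preceding lemmas and because $F^n_{R/R}=0$ for $n\ge1$. Hence $F^\bullet_{R/C}\otimes_CM$ has exponent $1$ for every $R$-module $M$. The Postnikov tower exhibits $C$ as an iterated extension of $e+1$ such modules, and Lemma \ref{lem:formal} applies.
\end{proof}

The next lemma is the source of the linear factor in Theorem \ref{thm1}.

\begin{lem}\label{lem:trans}
Let $B\to A\to E$ be morphisms of derived rings, both surjective on $\pi_0$. Suppose that $(F^n_{E/A})_{n\ge0}$ has exponent $e$ in $\Mod_A$. Then $F^\bullet_{A/B}\to F^\bullet_{E/B}$ is a linear equivalence in $\Mod_B$.
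\end{lem}

\begin{proof}
Take semifree models $A=B[y]$ and $E=A[z]$. Let $G^{a,w}\subseteq\dR_{E/B}$ be the subcomplex spanned by the forms having at least $a$ factors $dy$, and at least $w$ factors $dy$ or $dz$ in total. Then $G^{0,w}=F^w_{E/B}$ and
\begin{equation}\label{eq:G}
G^{a,w}/G^{a+1,w}=\gr^aF_{A/B}\otimes_AF^{w-a}_{E/A}.
\end{equation}
Taking $w=0$, we see by induction on $n$ that $F^n_{A/B}\to G^{n,0}=G^{n,n}$ is an equivalence. The cofiber in question is thus $C^n=G^{0,n}/G^{n,n}$.

Fix $n\ge1$. By \eqref{eq:G}, the tower $(G^{0,w}/G^{n,w})_{w\ge n}$ is an iterated extension of $n$ towers of exponent $e$. So it has exponent $ne$. For $w=(e+1)n$, the transition morphism $C^w\to C^n$ factors through $G^{0,w}/G^{n,w}\to G^{0,n}/G^{n,n}$, and is therefore null.
\end{proof}

\section{Comparison with the adic filtration}

In this \S, $B$ is a bounded derived ring satisfying the following condition:
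\begin{itemize}
\item[$(*)$] each $\pi_iB$ is a finite $\pi_0B$-module, and there is a morphism $P\to B$, surjective on $\pi_0$, with $P$ a regular noetherian ring of finite dimension.
\end{itemize}
The algebra of a bounded derived affinoid space $Y$ satisfies $(*)$, with $P$ a Tate algebra. Indeed, a polydisc is smooth, so a closed immersion of $\mathrm t_0(Y)$ into it extends along the square-zero extensions forming the Postnikov tower of $Y$; see \cite[\S5]{PY}.

\subsection{The case of a principal ideal}

\begin{prop}\label{prop:principal}
Let $B\to A$ be surjective on $\pi_0$, with $A$ bounded, and put $I=\ker(\pi_0B\to\pi_0A)$. Let $S$ be a $\pi_0B$-algebra which is an integral domain, and suppose that $IS=xS$. Put $E=S/xS$. Then the morphism
\[
F^\bullet_{A/B}\otimes_BS\to F^\bullet_{E/S}
\]
is a linear equivalence.
\end{prop}

\begin{proof}
The ring $A\otimes_BS$ need not be bounded, so we work first with the $S$-algebras
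\[
B'\coloneqq B\otimes_PS,\qquad A'\coloneqq A\otimes_PS .
\]
They are bounded because $P$ has finite global dimension. Moreover $\pi_0B'=S$ and $\pi_0A'=E$.

The morphism $A'\to E$ has a section. This is clear if $x=0$. Otherwise $E=S\kos x$, and a null-homotopy of $x$ in $A'$ provides one. By Lemmas \ref{lem:nil} and \ref{lem:trans}, $F^\bullet_{A'/B'}\to F^\bullet_{E/B'}$ is a linear equivalence. We have $A'\otimes_{B'}S\simeq A\otimes_BS$. Base change along $B'\to S$ thus gives a linear equivalence
\[
F^\bullet_{A/B}\otimes_BS\to F^\bullet_{E\otimes_{B'}S/S}.
\]
Now $B'$ is an augmented $S$-algebra. By Lemma \ref{lem:susp},
\[
E\otimes_{B'}S\simeq E\otimes_S(S\otimes_{B'}S)\simeq E\otimes_S\Sym_S(V)
\]
with $V$ $1$-connective. So $F^\bullet_{E\otimes_{B'}S/S}\to F^\bullet_{E/S}$ is a linear equivalence by Lemma \ref{lem:euler}.
\end{proof}

\subsection{The affinoid case}

\begin{thm}\label{thm:invariance}
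Let $B\to A_0\to A$ be morphisms of bounded derived rings, with $B$ satisfying $(*)$. Suppose that $\pi_0B\to\pi_0A_0$ is surjective and that $\pi_0A_0\to\pi_0A$ is bijective. Then $F^\bullet_{A_0/B}\to F^\bullet_{A/B}$ is a linear equivalence in $\Mod_B$.
\end{thm}

\begin{proof}
Let $C^\bullet$ be the cofiber and $I=\ker(\pi_0B\to\pi_0A)$. Let $\cT\subseteq\Mod_B$ consist of those $M$ for which $C^\bullet\otimes_BM$ is linearly null. This is a thick subcategory by Lemma \ref{lem:formal}. By Proposition \ref{prop:principal}, applied to $A_0$ and to $A$, it contains every integral $\pi_0B$-algebra in which $I$ becomes principal.

We claim that $S=\pi_0B/\fp$ lies in $\cT$ for every prime $\fp$. By noetherian induction we may assume this for all larger primes. Then $\cT$ contains all finite torsion $S$-modules. If $IS=0$ we are done. Otherwise, let $Z\to\Spec S$ be the blow-up of $IS$. It is integral and separated, and has a finite affine cover on whose members $I$ is principal. The alternating \v Cech complex shows that $\mathrm R\Gamma(Z,\cO_Z)\in\cT$. Since $Z\to\Spec S$ is proper and birational, the cofiber of $S\to\mathrm R\Gamma(Z,\cO_Z)$ is bounded, and its homotopy groups are finite torsion $S$-modules. Hence $S\in\cT$.

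So $\cT$ contains all finite $\pi_0B$-modules. As $B$ is bounded, $B\in\cT$.
\end{proof}

Choose generators $x_1,\dots,x_r$ of $I\subseteq\pi_0B$. They define a morphism $\bbQ[x]\to B$ from a polynomial ring. With $J=(x_1,\dots,x_r)\subseteq\bbQ[x]$, put
\[
J^n_B\coloneqq J^n\otimes_{\bbQ[x]}B .
\]
This is the usual meaning of the adic filtration on a derived ring. By Construction \ref{con:F} it is the Hodge filtration of $B\to B\kos(x)$. Null-homotopies of the $x_i$ in $A$ give a morphism $B\kos(x)\to A$, to which Theorem \ref{thm:invariance} applies:

\begin{cor}\label{cor:derived}
For every closed immersion of bounded derived $k$-affinoid spaces, $J^\bullet_B\to F^\bullet_{A/B}$ is a linear equivalence.\qed
\end{cor}

For discrete $B$, a form of the Artin--Rees lemma compares $J^\bullet_B$ with the powers of $I$.

\begin{lem}\label{lem:AR}
If $B$ is discrete, the fiber of $J^\bullet_B\to I^\bullet$ has an exponent.
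\end{lem}

\begin{proof}
Put $H^n_i=\pi_i\fib(J^n_B\to I^n)$. These modules vanish for $n=0$, and also unless $0\le i\le r$. The Rees algebra $\bigoplus_nJ^n$ has a resolution by finite free graded $\bbQ[x][u_1,\dots,u_r]$-modules. Hence $\bigoplus_n\pi_iJ^n_B$ and its submodule $\bigoplus_nH_i^n$ are finite graded $B[u]$-modules. Choose $g$ such that the latter is generated in degrees $\le g$ for all $i$. The transition morphisms commute with the $u_j$, and $H^0_i=0$. So each tower $H^\bullet_i$ has exponent $g$. By its Postnikov filtration, the fiber has exponent $(r+1)g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In $J^\bullet_B\to F^\bullet_{A/B}\to I^\bullet$, the first morphism and the composite are linear equivalences. Hence so is $\rho$, and Lemma \ref{lem:formal} (2) provides the $v_n$. The last assertion holds because a linearly null tower is zero as a pro-object.
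\end{proof}

\subsection{Gluing and general morphisms}
The Hodge filtration commutes with base change. For a closed immersion of $k$-analytic spaces with ideal $\cI$, it therefore glues to a tower $F^\bullet_{X/Y}$ of complexes of $\cO_Y$-modules, equipped with a morphism to $\cI^\bullet$.

\begin{cor}\label{cor:global}
If $Y$ is quasi-compact and separated, then $F^\bullet_{X/Y}\to\cI^\bullet$ is a linear equivalence in the derived $\infty$-category of $\cO_Y$-modules.
\end{cor}

\begin{proof}
Choose a finite affinoid cover. The cofiber $C^\bullet$ is a finite limit of towers $\mathrm Rj_*j^*C^\bullet$, where $j$ runs over the inclusions of the intersections of members of the cover. These intersections are affinoid, so each such tower is linearly null by Theorem \ref{thm1}.
\end{proof}

\begin{construction}
Let $f\colon X\to Y$ be any morphism of $k$-affinoid spaces, corresponding to $B\to A$. Write $A=C/I$ with $C=B\langle T_1,\dots,T_r\rangle$, and choose a semifree resolution $C[y]\to A$. Let $\Omega^*_{C/B}$ be the complex of continuous forms. Filter $\Omega^*_{C/B}[y,dy]$ by the total form degree, and denote this filtration by $\Fil^\bullet_H$. Its graded pieces are the $\Sym^n_A(\bbL^{\mathrm{an}}_{X/Y}[-1])$, and its completion is the analytic derived de Rham algebra of $f$. The \emph{infinitesimal filtration} is $\Fil^n_{\inf}=I^{n-*}\Omega^*_{C/B}$. As in Construction \ref{con:rho}, sending $y$ and $Dy$ to zero defines a morphism $\Fil^\bullet_H\to\Fil^\bullet_{\inf}$.
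\end{construction}

\begin{cor}\label{cor:general}
For every morphism of $k$-affinoid spaces, $\Fil^\bullet_H\to\Fil^\bullet_{\inf}$ is a linear equivalence in $\Mod_B$.
\end{cor}

\begin{proof}
Filter both sides by the degree in $\Omega^*_{C/B}$. On the graded piece of index $j$, where $0\le j\le r$, we find $F^{\bullet-j}_{A/C}\to I^{\bullet-j}$ tensored with the free module $\Omega^j_{C/B}[-j]$. This is a linear equivalence by Theorem \ref{thm1}, since $cn-j\ge c(n-j)$. We conclude by Lemma \ref{lem:formal}.
\end{proof}

\subsection{When the two filtrations agree}

\begin{proof}[Proof of Theorem \ref{thm3}]
Put $M=\bbL_{A/B}[-1]$. Clearly (1) implies (2). If (2) holds, then $B/F^n$ is discrete. Since $\pi_0(B/F^n)=B/I^n$, we get (1).

Assume (2), and localize $A$ at $\fp$. Then $M$ is a finite discrete module. Choose a surjection $A^b\to M$ with $b$ minimal, and let $M'$ be its cofiber. The algebra $\Sym_A(M')$ is the Koszul complex, with respect to $u_1,\dots,u_b$, of the finite $A[u_1,\dots,u_b]$-module $\Sym_A(M)$. Its total homotopy is therefore finite over $A$. So $\Sym^n_A(M')=0$, and hence $\Sym^n(M'\otimes_A k(\fp))=0$, for $n\gg0$. In characteristic zero this forces $M'\otimes_Ak(\fp)$ to have no homotopy in even degrees. In particular $\Tor_2^A(M,k(\fp))=0$. Thus $M$ has a minimal resolution $0\to A^a\to A^b$, where $a=\dim\pi_2(\bbL_{A/B}\otimes_A k(\fp))$. Now $\Sym_A(M)$ is the Koszul complex of $a$ linear forms in $\fp A[u]$. As it is discrete, they form a regular sequence in the local ring $A[u]_{\fp A[u]}$. This ring has the same depth as $A$, which proves (3).

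Assume (3), and suppose that (2) fails. Localize $A$ at a prime $\fp$ which is minimal among those where it fails. By (3), $M$ is represented by a complex $A^a\to A^b$ with $a\le\depth A$. So $\Sym_A(M)$ is a Koszul complex of length $a$ over $A[u]$. Let $\fq$ be minimal in the support of its higher homology. It lies over $\fp$, so $\depth A[u]_\fq\ge a$. By the acyclicity lemma of Peskine and Szpiro, a finite free complex whose length is at most the depth, and whose higher homology has finite length, has no higher homology. This is a contradiction.

Finally let $Y$ be smooth. Then $B\to A$ has finite flat dimension. Such a morphism is a local complete intersection as soon as its cotangent complex has finite Tor-amplitude \cite{Av2}, as it does under (3). The converse is Construction \ref{con:F} (4).
\end{proof}

\begin{eg}\label{eg:cone}
Let $B=k\langle v,w,x,y\rangle/(vy-wx)$ and $I=(x,y)$, so that $A=k\langle v,w\rangle$. Then $\bbL_{A/B}[-1]$ is the complex $(-w,v)\colon A\to A^2$. Condition (3) holds, so $F^\bullet\simeq I^\bullet$. The immersion is not a local complete intersection, since $I/I^2$ is not locally free.
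\end{eg}

\section{Optimality of the linear bound}

In this \S\ we prove Theorem \ref{thm2}. We first construct a bounded derived ring $Q$, with $\pi_0Q=\bbQ$, for which $F^{\lambda n}_{Q/\bbQ}\to F^n_{Q/\bbQ}$ is non-zero in arbitrarily high degrees. We then deduce a classical example. The dg algebras denoted by calligraphic letters in \S\S4.1--4.4 are associative, and need not be connective. A \emph{trace} is a chain map vanishing on graded commutators.

\subsection{A twisted group algebra}
Let $\Gamma$ be Thompson's group $T$. We need two facts about it. It has a classifying space with finitely many cells in each dimension \cite{Br}. It carries a class $\chi\in H^2(\Gamma;\bbZ)$, the Euler class, all of whose powers are non-zero in rational cohomology \cite{GS}.

Let $P$ be a polynomial or Laurent polynomial ring on a generator of even degree. Write $\Omega_P=P\oplus\Omega^1_P[1]$, and let $\delta$ be its de Rham differential, of degree $+1$. We identify complexes with a circle action with mixed complexes, and the commutative algebra $\HH(P)$ with $(\Omega_P,0,\delta)$, naturally in $P$ \cite{TV}. The Hochschild complex over $\bbQ$ of a $P$-algebra is then a \emph{mixed $\Omega_P$-module}. That is, it is a dg $\Omega_P$-module whose Connes operator $\mathsf B$ satisfies the Leibniz rule with respect to $\delta$.

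\begin{prop}\label{prop:A}
Let $a$ have degree $2$. There is a dg $\bbQ[a]$-algebra $\cA=\bbQ[a]\langle V\rangle$, freely generated by a set $V$ of elements of degrees $\ge0$, finitely many in each degree, with the following properties.
\begin{enumerate}
\item The mixed $\Omega_{\bbQ[a]}$-module $\HH(\cA)$ has a direct summand $\Omega_{\bbQ[a]}\otimes H_*(\Gamma;\bbQ)$, in which
\[
\partial\sigma=\delta a\cdot(\chi^2\cap\sigma),\qquad\mathsf B\sigma=0\qquad\text{for }\sigma\in H_*(\Gamma;\bbQ).
\]
The class of a point corresponds to $1\in\cA$.
\item There is a $\bbQ[a]$-linear trace $\tau\colon\cA\to\bbQ[a]$ with $\tau(1)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf K=K(\bbZ,3)$, and let $\mathbf Y\to B\Gamma$ be the principal $\mathbf K$-bundle with class $\chi^2$. Its loop group $G$ is a central extension of $\Gamma$ by $K(\bbZ,2)$. So the rational chains $C_*(G)$ form an algebra over $C_*(K(\bbZ,2))\simeq\bbQ[a]$, whose reduction modulo $a$ is $\bbQ[\Gamma]$.

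The algebra $\bbQ[\Gamma]\simeq C_*(\Omega B\Gamma)$ has a semifree model with finitely many generators in each degree. Indeed, the group algebra of a finitely generated free group has a finite semifree model, and each cell of dimension $j+1\ge2$ adds one generator of degree $j$. We lift this model by induction. Suppose that $\cA_j\to C_*(G)$ lifts the part generated in degrees $\le j$. Its cofiber is $(j+1)$-connective modulo $a$. So the cofiber is itself $(j+1)$-connective, and has the same $\pi_{j+1}$ as its reduction. Hence the generators of degree $j+1$ lift. In the limit we obtain $\cA\simeq C_*(G)$.

By \cite{Go}, $\HH(\cA)\simeq C_*(L\mathbf Y)$, where $L$ denotes the free loop space. This equivalence is natural and compatible with products, so it respects the actions of the circle and of $\HH(\bbQ[a])\simeq C_*(L\mathbf K)$. Let $L_0$ denote the component of the constant loops. As $B\Gamma$ is aspherical, $B\Gamma\to L_0B\Gamma$ is an equivalence. Hence so is the equivariant morphism of principal $L\mathbf K$-bundles $L\mathbf K\times_{\mathbf K}\mathbf Y\to L_0\mathbf Y$. Thus $\HH(\cA)$ has the direct summand
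\[
\Omega_{\bbQ[a]}\otimes_{C_*(\mathbf K)}C_*(\mathbf Y),
\]
where the circle acts trivially on $C_*(\mathbf K)$ and $C_*(\mathbf Y)$.

The commutative algebra $C_*(\mathbf K)=\Lambda(\epsilon)$ is free on a class of degree $3$. The minimal model of $C_*(\mathbf Y)$ over it is the Gysin complex $\Lambda(\epsilon)\otimes H_*(\Gamma;\bbQ)$, with $\partial\sigma=\epsilon\cdot(\chi^2\cap\sigma)$. The equivariant morphism $\Lambda(\epsilon)\to\Omega_{\bbQ[a]}$ is determined by a class in $\HC^-_3(\bbQ[a])=\bbQ\,\delta a$. This class is non-zero because $\mathbf K$ is a retract of $L\mathbf K$. Rescaling $a$, we get (1).

Now extend scalars along $\Omega_{\bbQ[a]}\to\bbQ[a]$. By (1), the unit $\bbQ[a]\to\HH(\cA/\bbQ[a])$ has an equivariant retraction. So the morphism of cyclic complexes $\mathrm{CC}(\bbQ[a]/\bbQ[a])\to\mathrm{CC}(\cA/\bbQ[a])$ has a retraction. As $\cA$ is semifree, the homotopy pushout of this morphism along $\mathrm{CC}(\bbQ[a]/\bbQ[a])\to\bbQ[a]$ is $\bbQ[a]\to\cA/[\cA,\cA]$; see \cite[\S3.1]{Lo}. The latter is a cofibration of dg modules, and so has a strict retraction. This gives (2).
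\end{proof}

\subsection{Short cyclic cycles}

\begin{construction}\label{con:B}
Put $b=a^{-1}$ and $\cA'=\cA[a^{-1}]$. Give $\cA'$ a second grading, the \emph{length}, by $\ell(a)=0$ and $\ell(v)=|v|$ for $v\in V$. The differential lowers length by at least one. By induction on $|v|$, choose integers $n_v>|v|$ so large that the subalgebra
\[
\cB\coloneqq\bbQ[b]\langle b^{n_v}v : v\in V\rangle\subseteq\cA'
\]
satisfies $\partial\cB\subseteq b\cB$. It is finite-dimensional in each degree, and its augmentation ideal lies in degrees $\le-2$. Extend $\tau$ to $\cA'$, and let $\tau_q$ be the coefficient of $b^q$ in $\tau$.

For a possibly non-unital dg algebra $\cC$ with a length grading, let
\[
C^\lambda(\cC)=\bigoplus_{p\ge1}\bigl(\cC[1]^{\otimes p}\bigr)_{\bbZ/p}
\]
be Connes' complex, shifted by one. We give a word $[x_1|\cdots|x_p]$ the length $p+\sum\ell(x_i)$, both here and in the bar complex. The formula $x_0\otimes\dots\otimes x_j\mapsto\tau_q(x_0\cdots x_j)$ defines a morphism from the cyclic module of $\cA'$ to a shift of that of $\bbQ$. Let $\psi_{m,q}$ be the resulting cyclic cocycle on words with $2m+1$ letters.
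\end{construction}

The point of the next statement is that the bound on the length is independent of $r$.

\begin{prop}\label{prop:cycle}
Let $m,r\ge1$. For every sufficiently large multiple $q$ of $r$, there is a cycle $z\in C^\lambda(b^r\cB)$, made of words of length at most $4m+1$, with $\psi_{m,q}(z)\ne0$.
\end{prop}

\begin{proof}
Put $\beta=b^r$ and $P=\bbQ[\beta]$. Then $\cB_r=\bbQ\oplus\beta\cB$ is a $P$-algebra, and $\cB_r[\beta^{-1}]=\cA'$. We work with filtered complexes throughout. The step $W^j$ of the filtration is spanned by the monomials whose total exponent of $a$ is at least $j$. A Hochschild chain of degree $e$ in $W^j$ consists of words of length at most $e-2j+1$.

Choose $\sigma_m\in H_{4m}(\Gamma;\bbQ)$ with $\langle\chi^{2m},\sigma_m\rangle=1$, and put $\sigma_i=\chi^{2(m-i)}\cap\sigma_m$. Since $\HH(\cA)$ maps to $W^0\HH(\cA')$, extension of scalars in Proposition \ref{prop:A} (1) gives a morphism of filtered mixed modules
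\[
\Omega_{\bbQ[a^{\pm1}]}\otimes H_*(\Gamma;\bbQ)\to\HH(\cA'),
\]
with $H_*(\Gamma;\bbQ)$ in filtration $0$. Let $\cN$ be the free $\Omega_P[\beta^{-1}]$-submodule of the source with basis $e_i=b^i\sigma_i\in W^{-i}$, for $0\le i\le m$. With $\omega=\delta a/a=-\delta\beta/(r\beta)$ and $e_{-1}=0$, we have
\[
\partial e_i=\omega e_{i-1},\qquad\mathsf B(b^qe_i)=-(q+i)\,\omega\, b^qe_i\qquad(q\in r\bbZ).
\]
So $\cN$ is a mixed submodule. Let $t$ have degree $-2$. Then
\[
y_q\coloneqq b^q\sum_{i=0}^mq(q+1)\cdots(q+i-1)\,t^ie_i
\]
is a cycle of $(\cN[t]/t^{m+1},\partial+t\mathsf B)$. It has degree $-2q$ and lies in $W^{-q-m}$.

Let $M$ be a cofibrant filtered mixed $\Omega_P$-module representing $\HH(\cB_r)$. It embeds in $M[\beta^{-1}]$, which represents $\HH(\cA')$. The dg module $(\cN,\partial)$ is semifree. Hence, as one sees from the $t$-adic filtration, the complex of filtered $\Omega_P[\beta^{-1}][t]$-linear maps from $\cN[t]/t^{m+1}$ to $M'[t]/t^{m+1}$ is invariant under filtered quasi-isomorphisms of the mixed module $M'$. Our morphism therefore yields a filtered $\Omega_P[\beta^{-1}][t]$-linear chain map
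\[
\phi\colon\cN[t]/t^{m+1}\to M[\beta^{-1}][t]/t^{m+1}.
\]
For large $q\in r\bbZ$, the finitely many elements $b^q\phi(e_i)$ lie in $W^{-q-m}M[t]/t^{m+1}$. Then $t^{-m}\phi(y_q)$ defines a class of degree $2m-2q$ in $W^{-q-m}\mathrm{CC}(\cB_r)$.

Applying $S^m$ to this class gives the constant term of $\phi(y_q)$. Its image in $\HC(\cA')$ is $b^q$, and $\tau_q(b^q)=1$. The morphism of cyclic modules defined by $\tau_q$ commutes with $S$. So our class has non-zero image in $\HC_{2m}(\bbQ)$. In other words, $\psi_{m,q}$ does not vanish on it. Its image in $C^\lambda(\cB_r)$ is represented by words of length at most
\[
(2m-2q)+2(q+m)+1=4m+1 .
\]
Finally, $C^\lambda(\beta\cB)\to C^\lambda(\cB_r)$ is bijective on homology in negative degrees. A left inverse is given by discarding the words which contain the letter $1$. Applying it, we obtain $z$.
\end{proof}

\subsection{A bounded derived point}
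We now adjoin to $\cB$ matrices of all sizes, using only four new generators.

\begin{construction}\label{con:E}
Let $\cL$ be the homogenized Cohn algebra
\[
\cL\coloneqq\bbQ[b]\langle s_0,s_1,s_0^*,s_1^*\rangle/(s_i^*s_j-\delta_{ij}b^2),
\]
with generators of degree $-2$ and length $0$. For a word $v$ in $s_0,s_1$, let $v^*$ be the reversed word in $s_0^*,s_1^*$. The relations have no overlaps, so the $uv^*$ form a basis of $\cL$ over $\bbQ[b]$. Put $\tau(uv^*)=0$ for $u\ne v$, and $\tau(uu^*)=b^{2\nu}$ if $u$ has $\nu$ letters. This is a trace. Indeed, $\tau(s_i\cdot uv^*)$ and $\tau(uv^*\cdot s_i)$ both vanish unless $v=s_iu$, in which case they agree; the same holds symmetrically for $s_i^*$.

Put $\cE=\cB\otimes_{\bbQ[b]}\cL$, with augmentation ideal $\cE_+$. We denote the product trace again by $\tau$, and its coefficients by $\tau_q$. For $K=2^\nu$, index the rows and columns of $\Mat_K$ by the words with $\nu$ letters. Then
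\[
\theta\colon\Mat_K(b^{2\nu}\cB)\to\cE_+,\qquad b^{2\nu}x\,E_{uv}\mapsto x\otimes uv^*,
\]
is a morphism of non-unital dg algebras. It preserves lengths and traces.
\end{construction}

Let $\cC$ be $\cE_+$, or $b^r\cB$ with $r\ge1$. Let $U=U(\cC)$ be the graded dual of its bar construction, a tensor algebra on $\cC[1]^\vee$. Let $U_\natural=C^\lambda(\cC)^\vee$ be the complex of non-empty cyclic words in $U$. Let $O_N(\cC)$ be the Chevalley--Eilenberg cochain algebra of $\mathfrak{gl}_N(\cC)$. It is a derived ring, free on generators of degree $\ge1$ and length $\ge1$. There are natural morphisms
\[
U\to\Mat_N(O_N(\cC)),\qquad\tr\colon U_\natural\to O_N(\cC).
\]
On all these complexes the differential raises length by at least one. We write $\partial^\#$ for its component raising length by exactly one, and $\Fil^\ell$ for the part of length at least $\ell$.

For $p\ge0$, these morphisms and the permutation matrices define a chain map
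\begin{equation}\label{eq:inv}
\Sym(U_\natural)\otimes U^{\otimes p}\otimes\bbQ[\Sigma_p]\to\bigl(O_N(\cC)\otimes\Mat_N^{\otimes p}\bigr)^{\GL_N}.
\end{equation}
\emph{It is bijective in lengths at most $N-p$.} Indeed, a monomial of such a length has $j\le N-p$ letters. By the fundamental theorems of invariant theory, $(\Mat_N^{\otimes(j+p)})^{\GL_N}=\bbQ[\Sigma_{j+p}]$. Decomposing a permutation into cycles gives the assertion; cf.\ \cite{Pr} and \cite[Chapters 9--10]{Lo}.

\begin{construction}
Fix $h\ge2$. Put $N=2h+1$, $O=O_N(\cE_+)$ and $U=U(\cE_+)$. We kill the traces by forming
\[
\widetilde O\coloneqq O\otimes\Sym(U_\natural[1]),\qquad
\partial\eta_\psi=\tr\psi-\eta_{\partial\psi},\qquad
\ell(\eta_\psi)=\ell(\psi)-1 .
\]
Here $\eta_\psi$ is the generator corresponding to $\psi\in U_\natural$.
\end{construction}

\begin{lem}\label{lem:finite}
The homology of $(\widetilde O,\partial^\#)$ is finite-dimensional in each length $\ell\le h$.
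\end{lem}

\begin{proof}
The homology of $(U,\partial^\#)$ in length $\ell$ is dual to $\Tor^{\cE}_\ell(\bbQ,\bbQ)$. Here $\cE$ is graded by length, and carries the component of its differential which lowers length by one. The element $b$ is a central non-zero-divisor. The quotient $\cE/b=\cB/b\otimes\cL/b$ has zero differential. Its first factor is free, with finitely many generators of each length. Its second factor has four generators and four monomial relations without overlaps, so its Tor groups have dimensions $1,4,4$. By the change of rings sequence for $b$, the homology of $(U,\partial^\#)$ is finite-dimensional in each length.

By \eqref{eq:inv}, in lengths at most $h+1$ we have
\[
(\widetilde O\otimes\Mat_N^{\otimes h})^{\GL_N}=\Sym(U_\natural\oplus U_\natural[1])\otimes U^{\otimes h}\otimes\bbQ[\Sigma_h].
\]
The first factor is the symmetric algebra of an acyclic complex. So this complex has finite-dimensional $\partial^\#$-homology in each length $\ell\le h$. Every irreducible representation occurring in $\widetilde O$ in length $\ell\le h$ occurs in the self-dual representation $\Mat_N^{\otimes h}$. The lemma follows.
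\end{proof}

\begin{construction}\label{con:Q}
We first remove the generators of length zero. Let $O'$ be the quotient of $\widetilde O$ by the elements $\eta_\psi$ and $\partial\eta_\psi$ with $\ell(\psi)=1$. Give it the image filtration $\Fil^\bullet$. Let $\psi$ run over a basis of $U_\natural$ in length $1$. The element $\tr\psi$ is linear in the generators of $O$. Hence the $\eta_\psi$ and $\partial\eta_\psi$ are part of a system of free generators of $\widetilde O$ adapted to the filtration. It follows that
\[
\gr\, O'=\widetilde O/(\eta_\psi,\partial^\#\eta_\psi),\qquad\gr^0O'=\bbQ .
\]
Moreover $(\widetilde O,\partial^\#)$ is semifree over the contractible algebra $\bbQ[\eta_\psi,\partial^\#\eta_\psi]$. So it has the same homology as $(\gr\, O',\partial^\#)$.

Choose a graded subspace $\Fil^{h+1}O'\subseteq\mathfrak a\subseteq\Fil^hO'$ whose image in $\gr^hO'$ is a complement to the $\partial^\#$-cycles. It is a dg ideal, because $\gr^0O'=\bbQ$ and $\partial$ raises the filtration. Put
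\[
Q\coloneqq O'/\mathfrak a .
\]
This is a derived ring under $O$, with $\pi_0Q=\bbQ$. The second page of the spectral sequence of its finite filtration is the $\partial^\#$-homology of $\widetilde O$ in lengths $\le h$. By Lemma \ref{lem:finite}, $\pi_*Q$ is finite-dimensional. In particular $Q$ is bounded.
\end{construction}

\subsection{Chern--Simons classes}
Let $K=2^\nu$, $\cC=b^{4\nu}\cB$ and $O_K=O_K(\cC)$. Let $\mathfrak t\subseteq O_K$ be the dg ideal generated by the image of $\tr$, and put
\[
\cI\coloneqq\mathfrak t+\Fil^hO_K .
\]
Compose $\theta$ with the inclusion of $\cE_+$ in the upper left corner of $\Mat_N(\cE_+)$. Restriction of cochains gives a morphism $\theta^*\colon O\to O_K$.

\begin{lem}\label{lem:extend}
For every $\nu\ge1$, the composite $O\to O_K\to O_K/\cI$ factors through $O\to Q$.
\end{lem}

\begin{proof}
Write $\Mat_K=\bbQ^K\otimes(\bbQ^K)^*$. In a cyclic word of $C^\lambda(\Mat_K\cC)$, attach to each gap between two consecutive letters the two adjacent factors $(\bbQ^K)^*\otimes\bbQ^K$. The face map at a gap applies the pairing to these factors and multiplies the two letters. Split $(\bbQ^K)^*\otimes\bbQ^K$ as the sum of a line and the kernel $\mathfrak s$ of the pairing. Cutting a word at the gaps which carry $\mathfrak s$ gives a decomposition of complexes
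\[
C^\lambda(\Mat_K\cC)=C^\lambda(\cC)\oplus\bigoplus_{p\ge1}\bigl((\mathfrak s\otimes\mathrm{Bar}_+\cC)^{\otimes p}\bigr)_{\bbZ/p},
\]
natural in $\cC$. Here $\mathrm{Bar}_+$ is the complex of non-empty bar words. The projection to the first summand is the matrix trace.

The inclusion $\mathrm{Bar}_+(b^{4\nu}\cB)\to\mathrm{Bar}_+(b^{2\nu}\cB)$ is null-homotopic. Up to sign, a homotopy is
\[
[x_1|x_2|\cdots|x_j]\mapsto[\,b^{2\nu}\,|\,b^{-2\nu}x_1\,|\,x_2|\cdots|x_j].
\]
Apply it to one tensor factor and average over $\bbZ/p$. We find that $\theta_*\colon C^\lambda(\Mat_K\cC)\to C^\lambda(\cE_+)$ is homotopic to a chain map which factors through the matrix trace. The homotopy raises length by exactly one.

Dualize, and compose with the abelianization $C^\lambda(\Mat_K\cC)^\vee\to O_K$. We obtain a map $\gamma\colon U(\cE_+)_\natural\to O_K$, which lowers length by one, such that
\[
\theta^*\tr\psi\equiv\partial\gamma(\psi)+\gamma(\partial\psi)\pmod{\mathfrak t}.
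\]
It vanishes in length $1$, as there are no cyclic words of length $0$. So $\eta_\psi\mapsto\gamma(\psi)$ extends $\theta^*$ to a morphism of dg algebras $\widetilde O\to O_K/\mathfrak t$. This morphism preserves length and factors through $O'$. Since $\mathfrak a\subseteq\Fil^hO'$, it induces $Q\to O_K/\cI$.
\end{proof}

\begin{prop}\label{prop:strings}
Suppose that $m+1\ge n\ge2$ and $4m+1<h(n-1)$. Then $\pi_iF^{m+1}_{Q/\bbQ}\to\pi_iF^n_{Q/\bbQ}$ is non-zero for infinitely many $i$.
\end{prop}

\begin{proof}
Choose $K=2^\nu\ge4m+1$. Take $q$ and $z\in C^\lambda(\cC)$ as in Proposition \ref{prop:cycle}, with $r=4\nu$.

Let $\xi\in O\mathbin{\widehat\otimes}\Mat_N(\cE_+)$ be the universal element, of degree $-1$. It satisfies $\partial\xi+\xi^2=0$, where $\partial$ includes the differential of $\cE$. Over $\dR_{O/\bbQ}$ its curvature is therefore $D\xi+\xi^2=d\xi$. Consider the Chern--Simons form
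\[
\mathrm{cs}\coloneqq(m+1)\int_0^1\tau_q\tr\Bigl(\xi\,\bigl(u\,d\xi+(u^2-u)\xi^2\bigr)^m\Bigr)\,du\ \in\ \dR_{O/\bbQ}.
\]
It is a finite sum, since $\tau_q$ is supported in a single degree. It has degree $2q-2m-1$. The transgression formula gives
\[
D(\mathrm{cs})=\tau_q\tr\bigl((d\xi)^{m+1}\bigr)\in F^{m+1}_{O/\bbQ}.
\]
So $\mathrm{cs}$ is a cycle modulo $F^{m+1}$. Its component of form degree zero is a non-zero multiple of $\tau_q\tr(\xi^{2m+1})$, because $\int_0^1(u^2-u)^m\,du\neq0$.

By Lemma \ref{lem:extend} and Construction \ref{con:rho}, we have morphisms
\[
\dR_{O/\bbQ}/F^{m+1}\to\dR_{Q/\bbQ}/F^{m+1}\to\dR_{Q/\bbQ}/F^n\to\dR_{(O_K/\cI)/O_K}/F^n\xrightarrow{\ \rho\ }O_K/\cI^n .
\]
The underlying morphism of arrows, from $\bbQ\to O$ to $O_K\to O_K/\cI$, also factors through the identity arrow of $O_K$. Hence the composite sends the class of $\mathrm{cs}$ to the image under $\theta^*$ of its component of form degree zero. As $\theta$ preserves traces, this is a non-zero multiple of $\tr\psi_{m,q}$.

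We claim that $\tr\psi_{m,q}$ is not a boundary in $O_K/\cI^n$. Consider the chain map
\[
\zeta\colon O_K\to O_K^{\GL_K}\to\Sym(U(\cC)_\natural)/\Fil^{K+1}\to U(\cC)_\natural/\Fil^{K+1}\to\bbQ .
\]
The four arrows are the Reynolds operator, the inverse of \eqref{eq:inv} for $p=0$, the projection to $\Sym^1$, and evaluation at $z$. The Reynolds operator is linear over the invariants, so $\zeta(\mathfrak t^2)=0$. The bound on the length of $z$ gives $\zeta(\Fil^{4m+2})=0$. Since
\[
\cI^n\subseteq\mathfrak t^2+\Fil^{h(n-1)}O_K ,
\]
we have $\zeta(\cI^n)=0$. On the other hand $\zeta(\tr\psi_{m,q})=\psi_{m,q}(z)\ne0$. This proves the claim.

So $\dR_{Q/\bbQ}/F^{m+1}\to\dR_{Q/\bbQ}/F^n$ is non-zero on $\pi_{2q-2m-1}$. As $\dR_{Q/\bbQ}\simeq\bbQ$, the assertion holds for $i=2q-2m-2$, and $q$ can be arbitrarily large.
\end{proof}

\begin{rem}
Neither boundedness assumption can be dropped from Corollary \ref{cor:derived}. In both of the following examples $I=0$, and we may take $J^n_B=0$ for $n\ge1$. For $B=k[y]$ with $|y|=2$ and $A=k$, one has $F^n=y^nk[y]$, and no transition morphism vanishes. For $B=k$ and $A=O\otimes k$, the class $\mathrm{cs}$ and the functional $\zeta\circ\theta^*$ show that $F^{m+1}\to F^1$ is non-zero for all $m\ge1$.
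\end{rem}

\subsection{Passing to ordinary affinoid spaces}
Call a derived ring \emph{of finite type} if its $\pi_0$ is a finitely generated $\bbQ$-algebra and each $\pi_i$ is a finite module over it. The deformation to the normal cone lowers the amplitude of such a ring by one, in the following sense.

\begin{lem}\label{lem:retract}
Let $C$ be an $e$-truncated derived ring of finite type. There are a discrete finitely generated $\bbQ$-algebra $A_0$ and elements $t_1,\dots,t_e\in A_0$ such that $C$ is a retract of the derived ring $A_0\kos(t_1,\dots,t_e)$.
\end{lem}

\begin{proof}
We argue by induction on $e$, the case $e=0$ being trivial. Choose a polynomial ring $P$ and a morphism $P\to C$ which is surjective on $\pi_0$. Choose a resolution $P[y]\to C$ with finitely many generators in each degree. The Rees algebra
\[
\cR=\bigoplus_{n\in\bbZ}F^n_{C/P}=\bigl(P[t][y,dy],\ \partial+td\bigr)
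\]
is of finite type. So is its truncation $\cR'=\tau_{\le e-1}\cR$.

The complex $F^1\simeq\fib(P\to C)$ is $(e-1)$-truncated, and $F^n\simeq P$ for $n\le0$. Hence $\cR\kos t\to\cR'\kos t$ is an equivalence in weights $n\le0$. Thus the graded algebra $\cR'\kos t$ is acyclic in negative weights, and is equivalent to $C$ in weight $0$. It follows that $C$ is a retract of $\cR'\kos t$.

By induction, $\cR'$ is a retract of some $A_0\kos(t_1,\dots,t_{e-1})$. Lift the image of $t$ to $t_e\in A_0$. Then $\cR'\kos t$ is a retract of $A_0\kos(t_1,\dots,t_e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $h=8\lambda$ in Construction \ref{con:Q}. For $n\ge2$ and $m+1=\lambda n$, we have $4m+1<4\lambda n\le h(n-1)$. By Proposition \ref{prop:strings}, $F^{\lambda n}_{Q/\bbQ}\to F^n_{Q/\bbQ}$ is non-zero on infinitely many homotopy groups.

Apply Lemma \ref{lem:retract} to $Q$. Choose generators $t_{e+1},\dots,t_r$ of $A_0$ which map to zero in $\pi_0Q=\bbQ$. The retraction onto $Q$ then factors through $A_0\kos(t_1,\dots,t_r)$. So $A_0$ is a quotient of the polynomial ring $B_0=\bbQ[t_1,\dots,t_r]$, and $Q$ is a retract of its derived fiber $A_0\otimes_{B_0}\bbQ$ at the origin.

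Put $B=k\langle t_1,\dots,t_r\rangle$ and $A=A_0\otimes_{B_0}B$. As $B$ is flat over $B_0$, the algebra $A$ is discrete, and defines a closed subspace $X$ of the polydisc $Y$. By base change and functoriality, the tower $F^\bullet_{A/B}\otimes_Bk$ has $F^\bullet_{Q/\bbQ}\otimes k$ as a retract.

Suppose that $F^{\lambda n}_{A/B}\to F^n_{A/B}$ factors through a bounded module $M$. Since $B$ is regular, $M\otimes_Bk$ is bounded. Then $F^{\lambda n}_{Q/\bbQ}\to F^n_{Q/\bbQ}$ vanishes on $\pi_i$ for all large $i$, which is a contradiction.
\end{proof}

\end{document}
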